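\documentclass[12pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mbS}{\mathbb S}
\newcommand{\dee}{\mathrm d}
\newcommand{\pref}{\mathrm{pref}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vungoc}{V\~u Ng\d{o}c}

\begin{document}

\title[The twisting index by comparison of areas]{The twisting index of the generalized coupled angular momenta by comparison of areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Hohloch and Palmer determined the twisting index invariant of a one-parameter family of semitoric systems on $\mbS^2\times\mbS^2$ with two focus-focus points. Their argument passes through elliptic integrals, a second order expansion of the Taylor series invariant, and a numerical plot.

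We give a short proof of their theorem which treats all parameter values at once. The invariant is read off from a one-sided derivative of an area in the reduced space, and two inclusions between plane regions locate this derivative well enough. The proof evaluates no integral and uses no computer.
\end{abstract}

\maketitle

\section{Introduction}

An integrable system $F=(L,H)$ on a connected symplectic four-manifold is \emph{semitoric} if $L$ is proper and generates an effective circle action of period $2\pi$, and all singularities of $F$ are non-degenerate without hyperbolic blocks. It is \emph{simple} if $L$ separates the focus-focus points. Pelayo \& \vungoc~\cite{PVN1,PVN2} showed that five invariants determine such a system up to isomorphism. One of them is a class of polygons. Another, the \emph{twisting index invariant}, attaches to each of these polygons one integer per focus-focus point.

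For two families with a single focus-focus point, these integers were found by Alonso \& Dullin \& Hohloch~\cite{ADH1,ADH2}. The first example with two such points is due to Alonso \& Hohloch \& Palmer~\cite{AHP}. The purpose of this paper is to give an elementary proof of their result.

\subsection{Main result}

Let $M=\mbS^2\times\mbS^2$ be the product of two unit spheres, with cartesian coordinates $(x_i,y_i,z_i)$, cylindrical coordinates $(\theta_i,z_i)$, and symplectic form $\omega=\dee z_1\wedge\dee\theta_1+2\,\dee z_2\wedge\dee\theta_2$. For $s\in[0,1]$ define $F_s=(L,H_s)$ by
\begin{equation}\label{eq:system}
L=z_1+2z_2,\qquad H_s=(1-s)z_1+sz_2+2s(1-s)(x_1x_2+y_1y_2).
\end{equation}
These systems belong to the \emph{generalized coupled angular momenta} of Hohloch \& Palmer~\cite{HP}. Let $s_-\approx0.284$ and $s_+\approx0.874$ be the two solutions in $[0,1]$ of
\[
(2-3s)^2=32s^2(1-s)^2,
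\]
and let $\mathcal N,\mathcal S$ be the north and south poles. By Alonso \& Hohloch~\cite{AH}, for $s\in\,]s_-,s_+[$ the system is simple semitoric, its focus-focus points are $m_1=\mathcal N\times\mathcal S$ and $m_2=\mathcal S\times\mathcal N$, and
\[
\Delta:=\operatorname{conv}\{(-3,2),\,(-1,2),\,(1,0),\,(3,-4)\}
\]
with two upward cuts represents its polygon invariant.

\begin{theorem}[{Alonso \& Hohloch \& Palmer~\cite[Theorem 1.3]{AHP}}]\label{thm:main}
For every $s\in\,]s_-,s_+[$, the twisting indices of $m_1$ and $m_2$ relative to $\Delta$ are
\[
(\kappa_1,\kappa_2)=(-1,-2).
\]
In particular, the twisting index invariant of $(M,\omega,F_s)$ does not depend on $s$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{ss:proof}. The idea is as follows. On a suitable line through $F_s(m_1)$, parametrized by $l=L+1$, the action is given by the normalized area $A(l)$ of an explicit plane region. Sliding these regions into one another gives a constant $\delta>0$ with
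\[
A(-l)+\delta l\le A(l)\le A(0)\qquad\text{for small }l>0 .
\]
The general form of the action near a focus-focus value then forces $-\frac14<A'(0^+)\le0$, and this determines both integers.

\subsection{Relation to earlier work}

The proof in~\cite{AHP}, the only one known to us, expresses the action by complete elliptic integrals for three types of level curves. It then computes the Birkhoff normal form by residues and expands the Taylor series invariant to second order. Finally it identifies the polygon with labels $(0,0)$ from a plot of the resulting approximate momentum maps at $s=\frac12$.

None of these steps is needed here. Besides the facts from~\cite{AH} which the statement presupposes, we quote only the theorems on which the definition of the twisting index rests. We do borrow from~\cite{AH,AHP} the reduced coordinates (up to an affine change), the description of the action as an area, and the symmetry exchanging $m_1$ and $m_2$. The idea of reading the twisting index from a limit taken in one distinguished direction appears in Le Floch \& \vungoc~\cite[Sections 2.4--2.5]{LFVN}, and the asymptotics of the rotation number behind it are in Dullin \& \vungoc~\cite{DVN}. Lemma~\ref{lem:slope} is a variant in which this direction need not be computed beforehand. The new ingredient is the comparison of areas in Lemma~\ref{lem:compare}.

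Along the way we obtain the four equivalent descriptions of the twisting index from~\cite[Theorem 1.1]{AHP}, see Proposition~\ref{prop:descriptions}. As a complement, Proposition~\ref{prop:coefficient} recovers the coefficient of $l$ in the Taylor series of~\cite[Theorem 1.4]{AHP}. We do not rederive the other coefficients.

\subsubsection*{Structure of the article}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:slope} expresses the twisting index as a rounded slope, and Section~\ref{sec:family} bounds this slope for the family~\eqref{eq:system}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $(M,\omega,F=(L,H))$ is any simple semitoric system. We use coordinates $(\lambda,h)$ on $B=F(M)$ and write $c_r=F(m_r)=(\lambda_r,\eta_r)$ for the focus-focus values.

\subsection{The polygon invariant}

At each $c_r$ choose a \emph{cut}, that is, a vertical half-line going up or down from $c_r$.

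\begin{theorem}[\vungoc~\cite{VN07}]\label{thm:polygon}
The fibers of $F$ are connected, the regular values in $B$ are the interior points other than the $c_r$, and the fibers over $\partial B$ are circles or points. There is a homeomorphism
\[
f(\lambda,h)=(\lambda,g(\lambda,h))
\]
from $B$ onto a convex polygon such that, at regular values off the cuts, $g$ is smooth, $\partial_hg>0$, and the components of $f\circ F$ are action variables.
\end{theorem}

The polygons $\Delta=f(B)$, together with their cuts, are the representatives of the polygon invariant. We fix one and put $\mu_\Delta=f\circ F$.

\subsection{The twisting index invariant}

Fix a focus-focus value $c_r$. Eliasson's normal form provides a smooth coordinate $z=l+ij$ centered at $c_r$, with $l=\lambda-\lambda_r$ and $\partial_hj>0$. Let $I_\Delta(z)$ be the function $g-g(c_r)$ in this coordinate. Let $\log z=\log|z|+i\arg z$ be the logarithm on the complement of the cut with $\log1=0$. For an upward cut this means $\arg z\in\,]-\frac{3\pi}2,\frac\pi2[$.

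\begin{theorem}[\vungoc~\cite{VN03}]\label{thm:regular}
The function
\begin{equation}\label{eq:S}
S^\Delta(z)=2\pi I_\Delta(z)+\operatorname{Im}(z\log z-z)
\end{equation}
extends smoothly to a neighborhood of $0$, with $S^\Delta(0)=0$.
\end{theorem}

Its Taylor series $(S^\Delta)^\infty$, taken modulo $2\pi\Z\, l$, is the Taylor series invariant. The representative whose coefficient of $l$ lies in $[-\frac\pi2,\frac{3\pi}2[$ is denoted by $(S^\pref)^\infty$.

Let $z$ vary in a small disc with the cut removed. The first homology group of the torus over $z$ is the period lattice of the joint flow of $L$ and $j\circ F$. This lattice has a basis $\gamma_L=(2\pi,0)$, $(\tau_1,\tau_2)$, where the return time $\tau_2>0$ is unique and $\tau_1$ is unique modulo $2\pi$. Since $l$ and $I_\Delta$ are action variables, one continuous choice of $(\tau_1,\tau_2)$ is $\gamma_\Delta=2\pi\nabla I_\Delta$, the class of an orbit of $g\circ F$. Differentiating~\eqref{eq:S} gives
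\begin{equation}\label{eq:dS}
2\pi\,\partial_lI_\Delta+\arg z=\partial_lS^\Delta .
\end{equation}
Hence exactly one continuous choice $\gamma_\pref=(\tau_1^\pref,\tau_2)$ satisfies
\begin{equation}\label{eq:pref}
\lim_{z\to0}\big(\tau_1^\pref(z)+\arg z\big)\in\big[-\tfrac\pi2,\tfrac{3\pi}2\big[ .
\end{equation}
The \emph{preferred action} $\xi$ is defined by $2\pi\nabla\xi=\gamma_\pref$ and $\xi(0)=0$. The \emph{privileged momentum map} is $\nu=(L,\xi\circ z\circ F)$.

\begin{definition}[{\cite{PVN1}, normalized as in~\cite[Section 3.5]{AHP}}]\label{def:twist}
Let $T=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The \emph{twisting index} of $m_r$ relative to $\Delta$ is the integer $\kappa_r$ such that $\mu_\Delta=T^{\kappa_r}\circ\nu$ up to a translation.
\end{definition}

The \emph{twisting index invariant} is the equivalence class of $\Delta$ with its cuts and the labels $\kappa_r$. It is therefore determined by the labels on one representative.

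\begin{remark}
The normalization $\log1=0$ is left implicit in~\cite{AHP}. Condition~\eqref{eq:pref} is printed there with $-\arg z$. We use the sign dictated by~\eqref{eq:S}. The two expressions agree on the positive real axis, so they select the same $\tau_1^\pref$.
\end{remark}

\section{The twisting index as a slope}\label{sec:slope}

We first express $\kappa_r$ through a single real number. The same computation gives the descriptions by actions, Taylor series and cycles in~\cite[Theorem 1.1]{AHP}; compare also~\cite[Proposition 2.14]{LFVN}.

\begin{proposition}\label{prop:descriptions}
We have $\kappa_r=\big\lfloor\frac1{2\pi}\partial_lS^\Delta(0)+\frac14\big\rfloor$. Moreover, each of the following identities holds for $n=\kappa_r$ and for no other integer $n$:
\[
I_\Delta-\xi=nl,\qquad (S^\Delta)^\infty-(S^\pref)^\infty=2\pi nl,\qquad \gamma_\Delta-\gamma_\pref=n\gamma_L .
\]
\end{proposition}

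\begin{proof}
Let $n$ be the integer part in the statement, so that $\partial_lS^\Delta(0)-2\pi n\in[-\frac\pi2,\frac{3\pi}2[$. This gives the second identity and, by~\eqref{eq:dS} and~\eqref{eq:pref}, the third. Integrating the third gives the first, which says that $\mu_\Delta=T^n\circ\nu$ up to a translation. Thus $n=\kappa_r$. Uniqueness is clear.
\end{proof}

The next lemma removes the coordinate $j$ from this formula.

\begin{lemma}\label{lem:slope}
Suppose that the cut at $c_r$ goes upwards. Let $k\in\R$ and $G(l)=g(\lambda_r+l,\eta_r+kl)$. Then one of the following holds.
\begin{enumerate}
\item The quotient $(G(l)-G(0))/l$ has the two-sided limit $+\infty$ or the two-sided limit $-\infty$ as $l\to0$.
\item Both one-sided derivatives of $G$ at $0$ exist and are finite, $G'(0^-)=G'(0^+)+\frac12$, and
\[
\kappa_r=\big\lfloor G'(0^+)+\tfrac14\big\rfloor=\big\lfloor G'(0^-)-\tfrac14\big\rfloor .
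\]
\end{enumerate}
\end{lemma}

\begin{proof}
Along the line we have $j=\alpha l+O(l^2)$ for some $\alpha\in\R$, and~\eqref{eq:S} reads
\[
2\pi\,\frac{G(l)-G(0)}{l}=\frac{S^\Delta(z)}{l}-\arg z+\frac jl\,\big(1-\log|z|\big).
\]
The first two terms on the right are bounded. If $\alpha\ne0$, the third tends to $\operatorname{sgn}(\alpha)\,\infty$ from both sides. If $\alpha=0$, the third tends to $0$ and the first to $\partial_lS^\Delta(0)$, while $\arg z$ tends to $0$ from the right and to $-\pi$ from the left. In that case $2\pi G'(0^+)=\partial_lS^\Delta(0)$ and $2\pi G'(0^-)=\partial_lS^\Delta(0)+\pi$, and we apply Proposition~\ref{prop:descriptions}.
\end{proof}

\section{The family with two focus-focus points}\label{sec:family}

We return to the system~\eqref{eq:system} and the polygon $\Delta$ of the introduction. Fix $s\in\,]s_-,s_+[$ and write $H=H_s$. The focus-focus values are $c_1=(-1,\eta_1)$, with $\eta_1=1-2s$, and $c_2=-c_1$. Put
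\[
k=\frac{2-s}4,\qquad b=\frac{2-3s}{s(1-s)},\qquad G(l)=g(-1+l,\eta_1+kl).
\]
The condition $s_-<s<s_+$ says that $b^2<32$.

\subsection{The action as an area}

For $-3\le\lambda\le1$, the lower and upper boundaries of $\Delta$ are the graphs of $g_-(\lambda)=-1-\lambda$ and $g_+(\lambda)=\min\{2,1-\lambda\}$. Let $-3<\lambda<1$ with $\lambda\ne-1$, and let $\area_\lambda$ denote symplectic area in $L^{-1}(\lambda)/\mbS^1$. By Theorem~\ref{thm:polygon}, away from the two extrema of $H$ the area form is $\dee g\wedge\dee\varphi$, where $\varphi\in\R/2\pi\Z$ is an angle conjugate to $g$. So for $(\lambda,h)\in B$,
\begin{equation}\label{eq:area}
g(\lambda,h)=g_-(\lambda)+\frac{\area_\lambda\{H<h\}}{2\pi}=g_+(\lambda)-\frac{\area_\lambda\{H>h\}}{2\pi}.
\end{equation}

On the level $L=-1+l$, where $|l|<2$, introduce $p$ and $\theta$ by
\[
z_1=1-\frac{p-l}2,\qquad z_2=-1+\frac{p+l}4,\qquad\theta=\theta_2-\theta_1 .
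\]
Apart from two points, the reduced space is the cylinder $|l|<p<4+l$, $\theta\in\R/2\pi\Z$, with area form $\frac12\,\dee p\wedge\dee\theta$. We have
\[
1-z_1^2=\tfrac14(p-l)(4+l-p),\qquad 1-z_2^2=\tfrac1{16}(p+l)(8-l-p).
\]
Since $x_1x_2+y_1y_2=\sqrt{(1-z_1^2)(1-z_2^2)}\cos\theta$, substitution in~\eqref{eq:system} yields
\begin{equation}\label{eq:H}
H-(\eta_1+kl)=\frac{s(1-s)}4\,p\,\Big(\sqrt{Q_l(p)}\,\cos\theta-b\Big),
\end{equation}
where
\[
Q_l(p)=\Big(1-\frac{l^2}{p^2}\Big)(4+l-p)(8-l-p)=\Big(1-\frac{l^2}{p^2}\Big)\big((6-p)^2-(2-l)^2\big).
\]
Writing $|\cdot|$ for Lebesgue measure, we define
\[
R_l=\Big\{(p,\theta)\ :\ |l|<p<4+l,\ \ |\theta|<\tfrac\pi2,\ \ \sqrt{Q_l(p)}\,\cos\theta>|b|\Big\},\qquad A(l)=\frac{|R_l|}{4\pi}.
\]
If $b\ge0$, then $R_l$ is the set where~\eqref{eq:H} is positive. If $b\le0$, then $R_l$ shifted by $\pi$ in $\theta$ is the set where~\eqref{eq:H} is negative. Thus~\eqref{eq:area} gives, for small $l\neq0$,
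\begin{equation}\label{eq:GA}
G(l)=\begin{cases}\min\{2,2-l\}-A(l)&\text{if }b\ge0,\\ -l+A(l)&\text{if }b\le0.\end{cases}
\end{equation}
This also holds at $l=0$, because $G$ is continuous and so is $A$, by dominated convergence.

\subsection{Comparing the areas}

By a \emph{slice} of $R_l$ we mean its intersection with a line $\theta=\mathrm{const}$.

\begin{lemma}\label{lem:compare}
There is $\delta>0$ such that $A(-l)+\delta l\le A(l)\le A(0)$ for all sufficiently small $l>0$.
\end{lemma}

\begin{proof}
Let $0<l<1$. If $(p,\theta)\in R_l$, then $0<p-l<4$ and
\[
Q_l(p)\le(4+l-p)(8+l-p)=Q_0(p-l).
\]
Hence $(p-l,\theta)\in R_0$, which proves $A(l)\le A(0)$.

Now let $(p,\theta)\in R_{-l}$ and $p\le q\le p+\frac l2$. Then $l<q<4+l$, and
\begin{align*}
1-l^2/q^2&\ge1-l^2/p^2>0,\\
(6-q)^2-(2-l)^2&\ge(6-p)^2-6l-(2-l)^2\ge(6-p)^2-(2+l)^2>0 .
\end{align*}
So $Q_l(q)\ge Q_{-l}(p)$ and $(q,\theta)\in R_l$. Consequently, if a slice of $R_{-l}$ is non-empty, then the corresponding slice of $R_l$ contains it, together with an interval of length $\frac l2$ to its right.

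Finally, $Q_0(p)\to32>b^2$ as $p\to0$, so we can fix $p_0\in\,]0,4[$ with $Q_0(p_0)>b^2$. By continuity there is $\theta_0>0$ such that $(p_0,\theta)\in R_{-l}$ for all $|\theta|<\theta_0$ and all small $l$. These slices are non-empty, and therefore $|R_l|\ge|R_{-l}|+\theta_0\,l$.
\end{proof}

\subsection{The twisting index invariant}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare}, $A$ has a local maximum at $0$. Its difference quotient is thus non-positive on the right and non-negative on the left, and cannot have an infinite two-sided limit. By~\eqref{eq:GA}, neither can that of $G$. Lemma~\ref{lem:slope} now shows that $a:=G'(0^+)$ is finite and that $G'(0^-)=a+\frac12$. In both cases of~\eqref{eq:GA} it follows that
\begin{equation}\label{eq:jump}
|a+1|=|A'(0^+)|\qquad\text{and}\qquad A'(0^-)=A'(0^+)+\tfrac12 .
\end{equation}
Lemma~\ref{lem:compare} gives $A'(0^+)\le0$ and
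\[
2A'(0^+)+\tfrac12=\lim_{l\to0^+}\frac{A(l)-A(-l)}l\ge\delta>0 .
\]
Hence $|a+1|<\frac14$, and Lemma~\ref{lem:slope} yields
\[
\kappa_1=\big\lfloor a+\tfrac14\big\rfloor=-1 .
\]

For $m_2$ we use the map
\[
(x_1,y_1,z_1,x_2,y_2,z_2)\mapsto(-x_1,y_1,-z_1,x_2,-y_2,-z_2).
\]
It rotates each sphere, so it is symplectic, and it changes $(L,H)$ into $(-L,-H)$. For $|\lambda|<1$ we therefore have $\area_\lambda\{H<h\}=\area_{-\lambda}\{H>-h\}$, and also $g_-(\lambda)=-g_+(-\lambda)$. By~\eqref{eq:area} and continuity, $g(-\lambda,-h)=-g(\lambda,h)$ for $|\lambda|\le1$. So the function $G_2(l)=g(c_2+(l,kl))$ equals $-G(-l)$ for small $l\le0$, and $G_2'(0^-)=a$ is finite. Lemma~\ref{lem:slope} at $c_2$ yields
\[
\kappa_2=\big\lfloor a-\tfrac14\big\rfloor=-2 .
\]
Neither $\Delta$, nor the abscissas and directions of its cuts, nor these labels depend on $s$. Hence the twisting index invariant does not either.
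\end{proof}

\subsection{A coefficient of the Taylor series invariant}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same regions also give the exact value of $a$, in agreement with~\cite[Theorem 1.4]{AHP}. For other systems, linear coefficients were obtained by integrating along the singular fiber in Pelayo \& \vungoc~\cite{PVN3} and Le Floch \& Pelayo~\cite{LFP}.

\begin{proposition}\label{prop:coefficient}
The coefficient of $l$ in $(S^\pref)^\infty$ is $\sigma$ at $m_1$ and $\sigma+\pi$ at $m_2$, where
\[
\sigma=\arctan\frac{3b}{\sqrt{32-b^2}}=\arctan\frac{6-9s}{\sqrt{32s^2(1-s)^2-(2-3s)^2}} .
\]
\end{proposition}

\begin{proof}
Put $\beta=|b|/\cos\theta$, $u_0=\sqrt{1-b^2/32}$ and $u_1=\sqrt{1+b^2/4}$. By the proof of Lemma~\ref{lem:compare}, for $|l|<1$ no slice of $R_l$ is longer than the corresponding slice of $R_0$. The latter is empty unless $\beta^2<32$, that is, unless $|\sin\theta|<u_0$.

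Fix such a $\theta$. The slice $\{Q_l>\beta^2\}$ is an interval, because $Q_l$ is a product of positive concave functions and so is log-concave. We apply the implicit function theorem to $Q_l(p)=\beta^2$, in the variable $p/|l|$ at the left end and in the variable $p$ at the right end, for each sign of $l$. The endpoints are
\[
\frac{|l|}{\sqrt{1-\beta^2/32}}+o(l)\qquad\text{and}\qquad 6-\sqrt{4+\beta^2}+\frac{l}{\sqrt{1+\beta^2/4}}+o(l).
\]
Fatou's lemma for $(|R_0|-|R_l|)/|l|$ and the substitution $u=\sin\theta$ give
\[
\mp4\pi A'(0^\pm)\ \ge\ \int_{-u_0}^{u_0}\bigg(\frac1{\sqrt{u_0^2-u^2}}\mp\frac1{\sqrt{u_1^2-u^2}}\bigg)\dee u=\pi\mp2\arcsin\frac{u_0}{u_1}.
\]
By~\eqref{eq:jump} the two left-hand sides add up to $2\pi$, so both inequalities are equalities. Thus $-2\pi A'(0^+)=\arccos(u_0/u_1)=|\sigma|$, and~\eqref{eq:GA} gives $2\pi(a+1)=\sigma$. By Proposition~\ref{prop:descriptions} and the proof of Lemma~\ref{lem:slope}, the two coefficients are $2\pi(a-\kappa_1)=\sigma$ and $2\pi(a-\frac12-\kappa_2)=\sigma+\pi$.
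\end{proof}

\end{document}
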